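\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ii}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\partial}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\kk}{\widehat{\kappa}}
\newcommand{\Lm}{L^{\infty-}}

\title{Non-perturbative BV pushforward in infinite dimensions}
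\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo and Mnev showed that the BV pushforward is a quasi-isomorphism when the space of fields is finite-dimensional and the integral is a formal sum of Feynman graphs. We prove this for convergent Euclidean integrals at finite coupling, with possibly infinitely many bosonic fields and finitely many ghosts. The hypothesis is that the action becomes uniformly convex in the integrated directions after adding a function with all exponential moments. We verify it for the $P(\phi)_2$ model on a torus, for every polynomial bounded below and every orthogonal splitting into infrared and ultraviolet fields. We construct a continuous quasi-inverse and prove convergence of the formulae coming from topological quantum mechanics. The hypothesis cannot be omitted: for a certain sextic interaction the statement holds to all orders of perturbation theory and fails at every positive coupling.
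\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F=\F'\oplus\F''$ be the space of fields of a Batalin--Vilkovisky (BV) theory, written as the sum of an infrared and an ultraviolet part, and let $S$ solve the quantum master equation (QME) on $\F$. We use Euclidean conventions and absorb $\hbar>0$ into $S$. A Lagrangian subspace $\LL\subset\F''$ determines:
\begin{enumerate}[(i)]
\item an effective action $S'$ on $\F'$, by $e^{-S'}=\int_\LL e^{-S}$;
\item a chain map between the BV complexes of $S$ and $S'$, the BV pushforward
\[
P_*\colon(\Fun(\F),Q)\to(\Fun(\F'),Q'),\qquad O\mapsto e^{S'}\int_\LL e^{-S}O.
\]
\end{enumerate}
Cattaneo and Mnev \cite[Corollary 5.2]{CM} prove that $P_*$ is a quasi-isomorphism under two standing restrictions. The space $\F$ is finite-dimensional, and the integrals are formal expansions around a free theory which is acyclic on $\F''$. In this paper the integrals converge, the coupling need not be small, and both $\F'$ and $\F''$ may be infinite-dimensional.

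The setting is the following (see Section \ref{sec:setup} for details). The bosonic fields $\phi=(x,y)$ are modeled on a real separable Hilbert space $X=X'\oplus X''$ with Gaussian measure $\gamma$. The remaining fields form a finite-dimensional odd symplectic space $E=E'\oplus E''$, with a purely odd Lagrangian $\ell\subset E''$ of ghosts. We set
\begin{equation}\label{fields}
\F'=T^*[-1]X'\oplus E',\qquad \F''=T^*[-1]X''\oplus E'',\qquad \LL=X''\oplus\ell.
\end{equation}
The action is $S=\frac12|\phi|^2+I$, where $I$ may depend on all fields and antifields. Its \emph{potential} $V=\mathrm{Re}\,I|_X$ is smooth in the sense of Malliavin, and $e^{-V}$ has all moments. Observables are formal series in the antifields and in the coordinates on $E$. Their coefficients are functions of $\phi$ whose derivatives have all moments for the interacting measure $e^{-V}\gamma$.

We call $V$ \emph{admissible} if there are a real Malliavin-smooth function $U$ and a number $a>0$ such that
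\begin{equation}\label{admissible}
\id+\nabla_y^2(V+U)\geq a\quad\text{a.e.},\qquad \int e^{p|U|}\,\dr\gamma<\infty\quad\text{for all }p.
\end{equation}
Thus the ultraviolet sector may have several vacua, or degenerate ones, and no convexity is required in the infrared directions. We also need to be able to divide by $\int_\LL e^{-S}$. This is condition \eqref{N} below. It is necessary for $P_*$ to be defined, and automatic if $\ell=0$ and $I|_X$ is real.

\begin{introthm}\!\!\footnote{Theorem \ref{thm:main}.}\label{A}
Let $V$ be admissible and assume \eqref{N}. Then $P_*$ is a quasi-isomorphism. It is the projection in a strong deformation retraction (SDR)
\[
(i_\ii,P_*,K_\ii)\colon\ (\Fun(\F),Q)\rightsquigarrow(\Fun(\F'),Q')
\]
consisting of continuous maps. One has $i_\ii(1)=1$ and
\begin{equation}\label{products}
P_*\big(i_\ii(O'_1)\cdots i_\ii(O'_n)\big)=O'_1\cdots O'_n.
\end{equation}
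\end{introthm}

By \eqref{products}, lifting observables to the full theory preserves their exact correlation functions.

\textbf{An interacting field theory.}
Wick ordering makes the Hessian of the $\phi^4_2$ action unbounded below, however small the coupling. Nevertheless, Theorem \ref{A} applies to this model and to all other scalar $P(\phi)_2$ models on a torus.

\begin{introthm}\!\!\footnote{Theorem \ref{thm:Pphi}, which also covers the $O(N)$ models, and Corollary \ref{cor:Pphi}.}\label{B}
Let $\Sigma$ be a flat $2$-torus, $m>0$, and let $P$ be any real polynomial bounded below. For the action
\[
S=\int_\Sigma \tfrac12|\dr\phi|^2+\tfrac12m^2\phi^2+{:}P(\phi){:}
\]
and any splitting $H^1(\Sigma)=X'\oplus X''$ orthogonal for the free action, the potential is admissible. Hence the exact BV pushforward is a quasi-isomorphism.
\end{introthm}

For example, $X''$ may consist of the high Fourier modes. It may also consist of the fields supported in a disk, in which case both $X'$ and $X''$ are infinite-dimensional. The proof convexifies the potential at each ultraviolet cutoff and then lets the cutoff depend on the field.

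\textbf{The statement without hypotheses is false.}
One would like $P_*$ to be a quasi-isomorphism whenever it is defined, at least for weak polynomial interactions. This is not so.

\begin{introthm}\!\!\footnote{Theorem \ref{thm:counter}.}\label{C}
There is a polynomial $V\geq0$ of degree $6$ in infinitely many variables, without terms of degree less than $4$, such that for $S=\frac12|\phi|^2+gV$ and $\F'=0$ the map $P_*$ is a quasi-isomorphism for formal $g$, but for no real $g>0$.
\end{introthm}

\textbf{What is not covered.}
We do not claim that \eqref{admissible} is necessary. We do not treat oscillatory integrals, infinite volume, or infinitely many ghosts. In particular, continuum Yang--Mills theory is outside our setting.

\subsection{Topological quantum mechanics}
In \cite[Theorem 6.1]{CM} the perturbative SDR is expressed through the long-time behavior of a topological quantum mechanics (TQM) with Hamiltonian $[Q,\kk]$. In our coordinates $\kk=\sum\eta_\alpha\,\dd/\dd y^\alpha$, where $\eta_\alpha$ is the antifield of $y^\alpha$. These formulae converge at finite coupling once $\kk$ is twisted by $U$. Let $\pi^*\colon\Fun(\F')\to\Fun(\F)$ be the inclusion.

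\begin{introthm}\!\!\footnote{Theorem \ref{thm:TQM}.}\label{Dthm}
Let $V$ be admissible, $\ell=0$, and $I|_X$ real. Set $G=e^{-U}\kk\,e^{U}$ and $H=[Q,G]$. Then
\[
i^\tau=\lim_{T\to\infty}e^{-TH}\pi^*,\qquad K^\tau=\int_0^\infty e^{-TH}G\,\dr T
\]
exist, $(i^\tau,P_*,K^\tau)$ is an SDR, and $e^{-TH}\to i^\tau P_*$ as $T\to\infty$.
\end{introthm}

For an action that is uniformly convex in $y$ one can take $U=0$, which gives the TQM of \cite{CM} itself.

\subsection{Plan of the paper}
Sections \ref{sec:Malliavin} and \ref{sec:HPL} list the facts we use from Malliavin calculus and homological perturbation theory. Section \ref{sec:setup} defines the BV complex and the pushforward at finite coupling. In Section \ref{sec:convex} we contract the ultraviolet complex of a convex potential, with estimates independent of the dimension. In Section \ref{sec:main} we take this contraction, in place of the free one, as the input of the perturbation lemma and prove Theorem \ref{A}. Theorems \ref{Dthm}, \ref{B} and \ref{C} are proved in Sections \ref{sec:TQM}, \ref{sec:Pphi} and \ref{sec:counter}, respectively.

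\subsection{Comparison to literature}
The relation between perturbative BV integrals and the perturbation lemma is developed in \cite{GJF}, \cite{DJP}, \cite{CM}. See also \cite{Merkulov}, \cite{BM}, \cite{JPZ} for minimal models and homotopies of actions, and \cite{Costello} for renormalized perturbation theory. The transfer results in these works concern formal series or free theories. Geng, Losev and Lysov \cite{GLL} list the infinite-dimensional BV Laplacian, the existence of the integral and multiple saddle points among the obstacles to the quantum pushforward, and they work classically instead. Non-perturbative BV integrals in finite dimensions are studied in \cite{ABF}, \cite{JF}. On polynomial observables the quasi-isomorphism already fails for one variable, cf.\ \cite{JF} and Section \ref{ss:toy}, so a larger algebra of observables is needed.

For $I=0$, $E=0$ and $X'=0$, Theorem \ref{A} amounts to Shigekawa's vanishing theorem on Wiener space \cite{Sh1}. The operator in Section \ref{sec:convex} is a Witten Laplacian \cite{Witten}, and the associated diffusion is that of stochastic quantization \cite{PW}. Dimension-free estimates from convexity go back to \cite{BE}, \cite{HS}; for semigroups on forms defined by stochastic flows see \cite{ELL}. Comparing a measure with a log-concave one is the idea of Holley and Stroock \cite{HoS}, where the correction is bounded. Conjugation of SDRs and the TQM are taken from \cite{CM}. The field-dependent cutoff in Section \ref{sec:Pphi} is modeled on Nelson's stability argument \cite{Nelson}, \cite{Simon}. To our knowledge, Theorems \ref{A}--\ref{Dthm} and the convexification of the $P(\phi)_2$ action are new.

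\section{Reminder: Malliavin calculus}\label{sec:Malliavin}

Let $X$ be a real separable Hilbert space with orthonormal coordinates $\phi^\alpha$. Let $\gamma$ be the measure on sequences for which the $\phi^\alpha$ are independent standard Gaussians. Write $\Lm=\bigcap_{p<\infty}L^p$. Tensor and exterior products of Hilbert spaces are completed in the Hilbert--Schmidt norm, denoted $|\cdot|$.

Let $\h$ be a separable Hilbert space. A \emph{cylindrical polynomial} is a polynomial in finitely many $\phi^\alpha$ with values in the span of finitely many basis vectors of $\h$. The Fr\'echet space $\DD(\h)$ is the completion of cylindrical polynomials in the norms $\sum_{j\leq m}\|\nabla^jF\|_{L^p(\gamma)}$. Here $\nabla^jF$ takes values in $X^{\otimes j}\otimes\h$, and $m\geq0$, $p\geq2$ are integers. The construction does not depend on the bases. Put $\DD=\DD(\CC)$. We use the following standard facts, see \cite[Chapter 1]{Nualart} and \cite{Sh2}.

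\begin{enumerate}
\item[(M1)] Tensor products, and contractions of one factor with another, are continuous on these spaces. The Leibniz and chain rules hold. Bounded sequences have weakly convergent subsequences. If $\dim X<\infty$, then $\DD$ consists of the smooth functions whose derivatives of all orders lie in $\Lm(\gamma)$.
\item[(M2)] (Meyer's inequalities.) The adjoint of $\nabla$, given by $\delta u=\sum_\alpha(\phi^\alpha-\dd_\alpha)u^\alpha$, is continuous from $\DD(X\otimes\h)$ to $\DD(\h)$.
\item[(M3)] Integration over any set $y$ of coordinates is continuous on $\DD(\h)$ and commutes with derivatives in the other coordinates. One has
\[
\Big\|F-\int F\,\dr\gamma(y)\Big\|_{L^2}\leq\|\nabla_yF\|_{L^2}.
\]
If $F_n$ is obtained by integrating out all but the first $n$ coordinates, then $F_n\to F$ in $\DD(\h)$.
\item[(M4)] A \emph{polynomial} of degree $\leq d$ is an $L^2$-limit of cylindrical polynomials of degree $\leq d$. Such an $F$ lies in $\DD(\h)$ and satisfies $\|\nabla F\|_{L^2}\leq\sqrt d\,\|F\|_{L^2}$ and $\|F\|_{L^p}\leq p^{d/2}\|F\|_{L^2}$. In particular, products of polynomials are polynomials, and $\exp(|F|^\beta)$ is integrable for small $\beta>0$.
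\end{enumerate}

\section{Reminder: homological perturbation lemma}\label{sec:HPL}

Brackets $[-,-]$ denote graded commutators. An SDR $(i,p,K)\colon(\mathcal C,d)\rightsquigarrow(\mathcal C',d')$ consists of chain maps $i\colon\mathcal C'\to\mathcal C$ and $p\colon\mathcal C\to\mathcal C'$ and an odd operator $K$ on $\mathcal C$ such that
\[
pi=\id,\qquad[d,K]=\id-ip,\qquad K^2=0,\quad Ki=0,\quad pK=0.
\]
Two successive SDRs compose to the SDR $(i_1i_2,\;p_2p_1,\;K_1+i_1K_2p_1)$. We need the perturbation lemma in the following form, see \cite{Crainic}.

\begin{lem}\label{HPL}
Suppose that $\mathcal C=\prod_{n\geq0}\mathcal C_n$, that $K$ raises $n$ by one, and that $R$ is an odd operator which does not lower $n$ and satisfies $(d+R)^2=0$. Then
\[
\sum_{k\geq0}(-KR)^ki,\qquad\sum_{k\geq0}p(-RK)^k,\qquad\sum_{k\geq0}K(-RK)^k
\]
form an SDR from $(\mathcal C,d+R)$ onto $\mathcal C'$ with the differential $d'+\sum_{k\geq0}p(-RK)^kRi$.
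\end{lem}

\section{BV pushforward at finite coupling}\label{sec:setup}

From now on $X=X'\oplus X''$ is an orthogonal splitting, and the coordinates $\phi=(x,y)$ are adapted to it.

\subsection{Functions of the bosonic fields}
A \emph{potential} is a real $V\in\DD$ with $e^{-V}\in\Lm(\gamma)$. By the chain rule, $e^{-\epsilon V}\in\DD$ for all $\epsilon>0$. Set $\nu=e^{-V}\gamma$ and
\[
\D_V(\h)=\{F\text{ measurable}\mid e^{-\epsilon V}F\in\DD(\h)\text{ for all }\epsilon>0\},\qquad\D_V=\D_V(\CC).
\]
We give this space the topology defined by the maps $F\mapsto e^{-\epsilon V}F$. Rational $\epsilon$ suffice, so it is a Fr\'echet space. The next lemma identifies it with the Sobolev algebra of the interacting measure $\nu$.

\begin{lem}\label{lem:D}
\begin{enumerate}[(i)]
\item $\D_V(\h)$ contains $\DD(\h)$, and cylindrical polynomials are dense in it. Products, $\nabla$ and $\delta$ extend continuously to these spaces.
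\item The topology is also defined by the norms
\[
\|F\|_{m,p}=\sum_{j\leq m}\|\nabla^jF\|_{L^p(\nu)}.
\]
The comparison is uniform when $V$ and $e^{-V}$ range over bounded subsets of $\DD$ and $\Lm(\gamma)$, respectively.
\item Let $F\in\D_V$. Then $\chi(F)\in\D_V$ for every smooth $\chi\colon\CC\to\CC$ with bounded derivatives. If $1/F\in\Lm(\nu)$, then $1/F\in\D_V$.
\item If $F\in\D_V(\h)$ and $\nabla_yF=0$, then $F$ does not depend on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $s\to0^+$, one has $e^{-sV}\to1$ in $\DD$. So the elements $e^{-sV}F\in\DD(\h)$ tend to $F$, which gives density. For products, distribute $e^{-\epsilon V}$ over the two factors. For $\nabla$ and $\delta$ use
\[
\nabla F=e^{\epsilon V}\nabla(e^{-\epsilon V}F)+\epsilon\nabla V\otimes F,\qquad
\delta u=e^{\epsilon V}\delta(e^{-\epsilon V}u)-\epsilon\langle\nabla V,u\rangle.
\]

(ii) By the Leibniz rule, the tensors $e^{-\epsilon V}\nabla^jF$ and $\nabla^j(e^{-\epsilon V}F)$, $j\leq m$, are linear combinations of each other, with coefficients polynomial in the derivatives of $V$. Taking $\epsilon=1/p$ and using H\"older's inequality, we bound $\|F\|_{m,p}$ by a norm of $e^{-V/p}F$ in $\DD(\h)$. Conversely, let $b$ be one of the coefficients and take $p\geq1/\epsilon$. Then
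\[
\int e^{-p\epsilon V}|b|^p|\nabla^jF|^p\,\dr\gamma\leq\|F\|_{m,2p}^p\Big(\int e^{-(2p\epsilon-1)V}|b|^{2p}\,\dr\gamma\Big)^{1/2},
\]
and the last integral is finite.

(iii) If cylindrical polynomials $F_n$ tend to $F$, then $\chi(F_n)$ is Cauchy in the norms of (ii). For the inverse, apply this to $\chi_s(z)=\bar z/(|z|^2+s)$. The $j$-th derivatives of $\chi_s$ are $O(|z|^{-j-1})$ uniformly in $s>0$, so $\chi_s(F)$ converges as $s\to0$ by dominated convergence.

(iv) We may assume that $F$ is real-valued. By (iii) we may replace it by $\arctan F$, and so assume that it is bounded. As $\epsilon\to0$, one has $e^{-\epsilon V}F\to F$ and $\nabla_y(e^{-\epsilon V}F)=-\epsilon e^{-\epsilon V}F\,\nabla_yV\to0$ in $L^2(\gamma)$. Now apply the inequality in (M3).
\end{proof}

\subsection{The BV complex}
Let $\F',\F'',\LL$ be as in \eqref{fields}. Write $\phi^+=(\xi,\eta)$ for the odd antifields of $(x,y)$. Let $c^1,\dots,c^r$ be the odd coordinates on $\ell$, with $r$ even, and let $c_1^+,\dots,c_r^+$ be the conjugate even coordinates on $E''$. Define
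\begin{equation}\label{Fun}
\Fun(\F)=\prod_{j,k,l\geq0}\D_V\big(\wedge^kX''\otimes\wedge^jX'\otimes S^lE^*\otimes\CC\big),
\end{equation}
with the product topology. Here $k$ and $j$ are the degrees in $\eta$ and $\xi$. The subalgebra $\Fun(\F')$ consists of the elements independent of $y,\eta,c,c^+$. The component with $j=k=l=0$ is called the \emph{body}. An element with invertible body is invertible.\footnote{We keep track of parity only. If the data carry ghost numbers, with $X$ and the action in degree $0$, then all the SDR maps below have their usual degrees.}

Let $\Delta_E=\Delta_{E'}+\Delta_{E''}$ be the BV Laplacian of $E$, where $\Delta_{E''}=\sum\dd^2/\dd c^\alpha\dd c_\alpha^+$. The differential of the free theory is
\[
Q_0=\sum_\alpha\Big(\phi^\alpha-\frac{\dd}{\dd\phi^\alpha}\Big)\frac{\dd}{\dd\phi^+_\alpha}-\Delta_E.
\]
In infinite dimensions the two parts of the sum, which are the classical differential and the BV Laplacian, diverge separately. Their combination is continuous by (M2) and Lemma \ref{lem:D}, so no regularization is needed. For a potential $W$ we write
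\begin{equation}\label{QW}
e^WQ_0\,e^{-W}=\delta'_W+\delta''_W-\Delta_E,\qquad
\delta''_W=\sum_\alpha\Big(y^\alpha+\frac{\dd W}{\dd y^\alpha}-\frac{\dd}{\dd y^\alpha}\Big)\frac{\dd}{\dd\eta_\alpha},
\end{equation}
with $\delta'_W$ given by the same formula in $x,\xi$.

An \emph{action} with potential $V$ is $S=\frac12|\phi|^2+I$, where $I=V+J$, the element $J\in\Fun(\F)$ is even with purely imaginary body, and the QME $Q_0e^{-I}=0$ holds. By Lemma \ref{lem:D}(iii), $e^{\pm J}\in\Fun(\F)$. Therefore
\[
Q=e^IQ_0\,e^{-I}=e^J(\delta'_V+\delta''_V-\Delta_E)e^{-J}
\]
is a continuous differential on $\Fun(\F)$, with $Q1=0$. In finite dimensions it is the usual BV differential $-e^S\Delta e^{-S}$.

\subsection{The pushforward}
On series with coefficients in $\DD$, define $\int_\LL$ by setting $\eta=c^+=0$, taking the Berezin integral in $c$, and integrating against $\dr\gamma(y)$. Gaussian integration by parts gives
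\begin{equation}\label{Stokes}
\int_\LL Q_0F=Q_0'\int_\LL F,\qquad Q_0'=\delta_0'-\Delta_{E'}.
\end{equation}
For $O\in\Fun(\F)$, the series $e^{-I}O$ has coefficients in $\DD$. Put $Z=\int_\LL e^{-I}$, so that the effective action is $S'=\frac12|x|^2-\log Z$, and define
\[
P_*O=Z^{-1}\int_\LL e^{-I}O,\qquad Q'O'=Z^{-1}Q_0'(ZO').
\]
Let $Z_{\mathrm b}$ be the body of $Z$, and let $Z_V=\int e^{-V}\dr\gamma(y)$. We assume
\begin{equation}\label{N}
Z_{\mathrm b}\neq0\ \text{ a.e.},\qquad Z_V/Z_{\mathrm b}\in\Lm(\nu).\tag{N}
\end{equation}
This is necessary for $P_*$ to take values in $\Fun(\F')$, because $P_*(e^Jc^1\cdots c^r)=Z_V/Z$. If $X'=0$, it says that the number $Z_{\mathrm b}$ is nonzero. If $\ell=0$ and the body of $I$ is real, it holds because $Z_{\mathrm b}=Z_V$.

By definition and by \eqref{Stokes}, we have
\begin{equation}\label{chain}
P_*\pi^*=\id,\qquad P_*Q=Q'P_*.
\end{equation}
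For now these are identities of series with measurable coefficients. We show in Theorem \ref{thm:main} that $P_*$, and hence $Q'=P_*Q\pi^*$, takes values in $\Fun(\F')$.

\begin{rem}\label{rem:formal}
One may adjoin a formal coupling constant $g$ to \eqref{Fun}, the body being taken at $g=0$. The proof of Theorem \ref{thm:main} is unchanged. A formal perturbation of a free theory then has the admissible potential $V=0$. For $X'=0$ and $\dim X''<\infty$ this is the situation of \cite{CM}, up to the choice of function space. Indeed, over $\CC$ a nondegenerate quadratic action on $\LL$ is $\frac12|y|^2$ plus a nondegenerate form in $c$.
\end{rem}

\subsection{Admissible potentials}
\begin{defn}
A potential $V$ is \emph{admissible} if \eqref{admissible} holds for some real $U\in\DD$ and some $a>0$.
\end{defn}
In this case $W=V+U$ is a potential. Since $e^{\pm\epsilon U}\in\DD$, we have $\D_W(\h)=\D_V(\h)$, with the same topology.

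Call a real polynomial $P$ on $\RR^N$ of degree $2n\geq2$ \emph{convex at infinity} if the Hessian of its top homogeneous part $P_{\mathrm{top}}$ is positive definite away from the origin. For $N=1$ these are all the nonconstant polynomials bounded below. Let
\[
P_\sigma=\exp\Big(-\frac{\sigma^2}{2}\sum_i\dd_i^2\Big)P
\]
be the Wick ordering of $P$ with variance $\sigma^2$.

\begin{lem}\label{lem:poly}
Let $P$ be convex at infinity. There are $\psi\in C_c^\infty(\RR^N)$ and $\Lambda\geq1$ such that $P_\sigma+\lambda^{2n}\psi(\cdot/\lambda)$ is convex for all $\sigma\geq0$, where $\lambda=\Lambda(1+\sigma)$.
\end{lem}

\begin{proof}
Let $\psi(v)=\epsilon|v|^2\chi(v)$, with $\chi$ a cutoff function equal to $1$ on the unit ball. For small $\epsilon>0$, the Hessian of $P_{\mathrm{top}}+\psi$ is at least $b(1+|v|)^{2n-2}$ for some $b>0$. The polynomial $\lambda^{-2n}P_\sigma(\lambda v)-P_{\mathrm{top}}(v)$ has degree less than $2n$, and its coefficients are $O(1/\Lambda)$ uniformly in $\sigma$. For large $\Lambda$, its Hessian has norm at most $b(1+|v|)^{2n-2}$.
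\end{proof}

With $\sigma=0$, the lemma shows that $\sum_sP(\phi(s))$ on a finite lattice and $\int P(\phi(s))\,\dr s$ on a circle are admissible, with bounded $U$.

\section{SDR data for a convex potential}\label{sec:convex}

In this section $W$ is a potential with $\id+\nabla_y^2W\geq a>0$, and the norms refer to $\nu=e^{-W}\gamma$. Elements of $\Omega^k=\D_W(\wedge^kX''\otimes\h)$ can be viewed as $k$-forms in $y$ depending on the parameter $x$. Then $\kk=\sum\eta_\alpha\,\dd/\dd y^\alpha$ is the de Rham differential in $y$, and $\delta''_W$ is its adjoint in $L^2(\nu)$. Writing $\dd_\alpha=\dd/\dd y^\alpha$, their commutator is
\begin{equation}\label{L}
L=[\delta''_W,\kk]=\sum_\alpha(y^\alpha+\dd_\alpha W-\dd_\alpha)\dd_\alpha+\sum_{\alpha,\beta}(\delta_{\alpha\beta}+\dd_\alpha\dd_\beta W)\,\eta_\alpha\frac{\dd}{\dd\eta_\beta}.
\end{equation}

\begin{prop}\label{prop:heat}
For $f\in\Omega^k$, the equation $\dot u=-Lu$ has a unique $C^1$ solution $u\colon[0,\infty)\to\Omega^k$ with $u(0)=f$. Denoting it by $e^{-tL}f$, one has
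\begin{equation}\label{decay}
\|e^{-tL}f\|_{m,p}\leq Ce^{-kat/2}\|f\|_{m,2p}.
\end{equation}
The constant depends only on $k,m,p,a$ and on bounds for $W$ in $\DD$ and for $e^{-W}$ in $\Lm(\gamma)$. In particular, it does not depend on the dimension of $X$.
\end{prop}

Note that the norms in \eqref{decay} include the derivatives in $x$.

\begin{proof}
Uniqueness holds because $L$ is nonnegative in $L^2(\nu)$, so that the $L^2(\nu)$-norm of a solution does not increase. We prove existence in three steps. In the first two, $X$ and $\h$ are finite-dimensional. By (M1) and the proof of Lemma \ref{lem:D}(ii), $W$ is then smooth, and $\Omega^k$ consists of the smooth forms with all norms $\|\cdot\|_{m,p}$ finite.

\textbf{Step 1: the stochastic flow.}
Let $B_t$ be a Brownian motion in $X''$, with law $\mathbb P$. Consider
\[
\dr Y_t=-\big(Y_t+\nabla_yW(x,Y_t)\big)\dr t+\sqrt2\,\dr B_t,\qquad Y_0=y.
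\]
For each path of $B$ this is an ordinary differential equation for $Y_t-\sqrt2B_t$. Its right side is minus the gradient of a convex function. Hence solutions exist for all $t\geq0$, and $\Phi_t(x,y)=(x,Y_t)$ is smooth in $(x,y)$. A non-exploding gradient diffusion preserves its Gibbs measure, see e.g.\ \cite[Section 2.2]{Royer}. Applying this for each $x$, we find that $\Phi_t$ pushes $\nu\otimes\mathbb P$ forward to $\nu$. In particular, the moments of $|\nabla^jW|(\Phi_t)$ do not depend on $t$.

Regard $\nabla^j\Phi_t$ as a linear map $X^{\otimes j}\to X$, and let $\|\cdot\|_{\mathrm{op}}$ be the operator norm. We claim that, for $j\geq1$ and in every $L^q(\nu\otimes\mathbb P)$,
\begin{equation}\label{flow}
\|\nabla^j\Phi_t\|_{\mathrm{op}}=O(1),\qquad\|\nabla^{j-1}\nabla_y\Phi_t\|_{\mathrm{op}}=O(e^{-at/2}),
\end{equation}
with constants of the kind allowed in the statement.

Put $A_t=\id+\nabla_y^2W(\Phi_t)\geq a$. The propagator of $\dot v=-A_tv$ from time $s$ to time $t\geq s$ has norm at most $e^{-a(t-s)}$. The first derivatives satisfy
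\[
\dd_t\nabla_yY_t=-A_t\nabla_yY_t,\qquad
\dd_t\nabla_xY_t=-A_t\nabla_xY_t-\nabla_x\nabla_yW(\Phi_t),
\]
with initial values $\id$ and $0$. Duhamel's formula gives \eqref{flow} for $j=1$. For $j\geq2$ we have $\nabla^j\Phi_t=(0,\nabla^jY_t)$ and $\nabla^jY_0=0$, and
\[
\dd_t\nabla^jY_t=-A_t\nabla^jY_t-\sum(\nabla^l\nabla_yW)(\Phi_t)\circ\big(\nabla^{j_1}\Phi_t\otimes\cdots\otimes\nabla^{j_l}\Phi_t\big).
\]
The sum is over partitions of the $j$ arguments into $l\geq2$ blocks, of sizes $j_i<j$. A summand has operator norm at most $|\nabla^{l+1}W|(\Phi_t)\prod_i\|\nabla^{j_i}\Phi_t\|_{\mathrm{op}}$. By induction and H\"older's inequality, this is $O(1)$ in every $L^q$. If one argument is restricted to $X''$, the block containing it contributes a factor $O(e^{-at/2})$. Duhamel's formula and Minkowski's inequality now give \eqref{flow}, since $\int_0^te^{-a(t-s)}e^{-as/2}\dr s\leq\frac2ae^{-at/2}$.

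\textbf{Step 2: the semigroup in finite dimensions.}
Let $\Phi_t^*f=f(\Phi_t)\circ(\nabla_yY_t)^{\otimes k}$ be the fiberwise pullback. Its $j$-th derivative is a sum of terms of the form
\[
(\nabla^lf)(\Phi_t)\circ\big(\nabla^{j_1}\Phi_t\otimes\cdots\otimes\nabla^{j_l}\Phi_t\otimes\nabla^{i_1}\nabla_yY_t\otimes\cdots\otimes\nabla^{i_k}\nabla_yY_t\big),
\]
and the number of terms depends only on $j$ and $k$. The Hilbert--Schmidt norm of such a term is at most $|\nabla^lf|(\Phi_t)$ times the product of the operator norms of the other factors. By \eqref{flow} and H\"older's inequality,
\[
\big(\mathbb E\,\|\Phi_t^*f\|_{m,p}^p\big)^{1/p}\leq Ce^{-kat/2}\|f\|_{m,2p}.
\]
So $\mathcal T_tf=\mathbb E\,\Phi_t^*f$ lies in $\Omega^k$ and satisfies \eqref{decay}.

By It\^o's formula and \eqref{L}, the process $\Phi_t^*f-f+\int_0^t\Phi_s^*Lf\,\dr s$ is a stochastic integral. By the bound above, it is square-integrable for almost every starting point. Therefore $\mathcal T_tf=f-\int_0^t\mathcal T_sLf\,\dr s$. Applying this to $f$ and to $Lf$, we see that $\mathcal T_tf$ is $C^1$ in $t$, with derivative $-\mathcal T_tLf$. Independence of Brownian increments gives $\mathcal T_{s+t}=\mathcal T_s\mathcal T_t$. Differentiating at $s=0$ yields $\dd_t\mathcal T_tf=-L\mathcal T_tf$.

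\textbf{Step 3: passing to the limit.}
Now let $X$ and $\h$ be arbitrary. Let $W_n$ be obtained from $W$ by integrating out all but the first $n$ coordinates. By (M3), $W_n\to W$ in $\DD$, and $W_n$ satisfies the same convexity bound on its finite-dimensional space. By Jensen's inequality, $e^{-W_n}$ is bounded in $\Lm(\gamma)$. Hence $e^{-\epsilon W_n}\to e^{-\epsilon W}$ in $\DD$ for all $\epsilon>0$.

Let $f$ be a cylindrical polynomial, and let $L_n$ be the operator \eqref{L} for $W_n$. For large $n$, Step 2 gives $u_n(t)=e^{-tL_n}f$, and $\dot u_n=-e^{-tL_n}L_nf$. The sequence $L_nf$ is bounded in $\DD$. By \eqref{decay} and Lemma \ref{lem:D}(ii), for each $\epsilon$ the curves $e^{-\epsilon W_n}u_n(t)$ are bounded and Lipschitz in every norm of $\DD$, uniformly in $n$. A diagonal argument gives a subsequence along which they converge weakly for all $t$ and all rational $\epsilon>0$.

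Weak convergence is preserved by $\nabla$, by $\delta$, and by multiplication by a convergent sequence in $\DD$. It follows first that the limits have the form $e^{-\epsilon W}u(t)$ for a single Lipschitz curve $u$ in $\Omega^k$. It follows next that, weakly,
\[
e^{-\epsilon W_n}\nabla^ju_n\to e^{-\epsilon W}\nabla^ju,\qquad e^{-\epsilon W_n}L_nu_n\to e^{-\epsilon W}Lu.
\]
The second limit gives $u(t)=f-\int_0^tLu(s)\,\dr s$. The first, with $\epsilon=1/p$, gives \eqref{decay} by weak lower semicontinuity of the $L^p(\gamma)$-norm; the norms of $f$ for $W_n$ converge to those for $W$. By uniqueness, $u$ is linear in $f$. The estimate and Lemma \ref{lem:D}(i) extend the construction to all $f\in\Omega^k$.
\end{proof}

Write $\langle F\rangle_W=Z_W^{-1}\int Fe^{-W}\dr\gamma(y)$ for the conditional expectation of $F$ given $x$. Extend it by zero to $\Omega^k$ for $k>0$.

\begin{cor}\label{cor:fiber}
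The inclusion, the map $\langle-\rangle_W$, and $K_W=\int_0^\infty e^{-tL}\kk\,\dr t$ form a continuous SDR from $(\prod_k\Omega^k,\delta''_W)$ onto the $y$-independent part of $\Omega^0$, with zero differential.
\end{cor}

\begin{proof}
By uniqueness, $e^{-tL}$ commutes with $\kk$ and $\delta''_W$. Since $\kk$ raises $k$, the integral defining $K_W$ converges by \eqref{decay} and is continuous. We have
\[
\id-e^{-tL}=\Big[\delta''_W,\int_0^te^{-sL}\kk\,\dr s\Big],
\]
so $e^{-tL}$ converges to $\Pi=\id-[\delta''_W,K_W]$. By \eqref{decay}, $\Pi$ vanishes for $k>0$. For $F\in\Omega^0$ we get $\kk\Pi F=\Pi\kk F=0$, so $\Pi F$ is independent of $y$ by Lemma \ref{lem:D}(iv). Moreover, $F-\Pi F$ is $\delta''_W$-exact and so has zero conditional expectation. Hence $\Pi F=\langle F\rangle_W$. The side conditions follow from $\kk^2=0$, from the vanishing of $\kk$ on functions of $x$, and by degree.
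\end{proof}

\section{SDR of the interacting theory}\label{sec:main}

We call the total degree in $\eta$ and $c^+$ the \emph{transverse degree}. Elements of positive transverse degree form the ideal $\II$ of functions vanishing on $\F'\oplus\LL$, and $P_*\II=0$. This degree will take over the role of the formal coupling constant in the perturbation lemma.

\begin{thm}\label{thm:main}
Let $S$ be an action with admissible potential, satisfying \eqref{N}.
\begin{enumerate}[(i)]
\item $P_*$ is a continuous chain map from $(\Fun(\F),Q)$ to $(\Fun(\F'),Q')$.
\item $P_*$ is part of a continuous SDR $(i_\ii,P_*,K_\ii)$. In particular, it is a quasi-isomorphism.
\item One has $i_\ii(1)=1$ and $i_\ii(O')-\pi^*O'\in\II$. Consequently \eqref{products} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W=V+U$, with $U$ as in \eqref{admissible}, and recall that $\D_W=\D_V$.

\textbf{Adding the ghosts.}
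For a single pair $c,c^+$, the operator $\dd^2/\dd c\,\dd c^+$ sends $f(c^+)+c\,h(c^+)$ to $\dd h/\dd c^+$. It has an SDR onto $\CC$, with inclusion $1\mapsto c$, projection $f+ch\mapsto h(0)$, and homotopy $f+ch\mapsto c\int_0^{c^+}f$. Compose $r$ such retractions, with the sign of the homotopy reversed, and the retraction of Corollary \ref{cor:fiber}. This gives a continuous SDR
\[
(i_0,p_0,K_0)\colon\ (\Fun(\F),\delta''_W-\Delta_{E''})\rightsquigarrow(\Fun(\F'),0),\qquad p_0F=Z_W^{-1}\int_\LL e^{-W}F.
\]
The homotopy $K_0$ raises the transverse degree by one, and $p_0$ is $\Fun(\F')$-linear.

\textbf{Item (i).}
Let $w$ be the part of transverse degree $0$ of $e^{W-I}=e^Ue^{-J}$. It is an even invertible element of $\Fun(\F)$, and
\begin{equation}\label{Pviaw}
P_*O=p_0(w)^{-1}p_0(wO),\qquad p_0(w)=Z/Z_W.
\end{equation}
The inverse of the body of $p_0(w)$ is $\langle e^{-U}\rangle_V\,Z_V/Z_{\mathrm b}$. It lies in $\Lm(e^{-V}\gamma)$, by \eqref{N} and because conditional expectation does not increase $L^p$-norms. By Lemma \ref{lem:D}(iii), $p_0(w)$ is invertible in $\Fun(\F')$. Together with \eqref{chain}, this proves (i).

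\textbf{Item (ii).}
By \eqref{QW},
\[
Q=e^{I-W}\big((\delta''_W-\Delta_{E''})+(\delta'_W-\Delta_{E'})\big)e^{W-I}.
\]
The first inner term lowers the transverse degree by one and the second preserves it. Thus
\[
Q=Q_{-1}+R,\qquad Q_{-1}=w^{-1}(\delta''_W-\Delta_{E''})\,w,
\]
where $R$ is continuous and does not lower the transverse degree.

We have $Q_{-1}\pi^*=0$ by degree and $P_*Q_{-1}=0$ by \eqref{Pviaw}. So the projector $\varpi=\id-\pi^*P_*$ commutes with $Q_{-1}$. Also $p_0w\varpi=0$, again by \eqref{Pviaw}. Setting $K=w^{-1}K_0w\varpi$, we obtain
\[
[Q_{-1},K]=(\id-w^{-1}i_0p_0w)\varpi=\varpi.
\]
Clearly $K\pi^*=0$. Since $K$ takes values in $\II$, we have $P_*K=0$ and $\varpi K=K$, whence $K^2=w^{-1}K_0^2w\varpi=0$. So $(\pi^*,P_*,K)$ is an SDR from $(\Fun(\F),Q_{-1})$ onto $(\Fun(\F'),0)$.

Apply Lemma \ref{HPL} with the perturbation $R$. The operator $RK$ takes values in $\II$, so $P_*RK=0$. Hence the perturbed projection is still $P_*$, and the induced differential is $P_*R\pi^*=P_*Q\pi^*=Q'$. The other two maps are
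\begin{equation}\label{iK}
i_\ii=\sum_{k\geq0}(-KR)^k\pi^*,\qquad K_\ii=\sum_{k\geq0}K(-RK)^k.
\end{equation}
They are continuous, because only finitely many terms contribute in each transverse degree.

\textbf{Item (iii).}
The QME gives $R1=Q1=0$, so $i_\ii(1)=1$. The terms of $i_\ii$ with $k>0$ take values in $\II$. Since $\II$ is an ideal annihilated by $P_*$, formula \eqref{products} follows.
\end{proof}

\begin{rem}
The $y$-independent part of $\D_V$ is the Sobolev algebra of the marginal measure $Z_V\,\dr\gamma(x)$, i.e., the completion of the cylindrical polynomials in $x$. Indeed, let $F\in\D_V$ be independent of $y$. Then $Z_VF=\int e^{-V}F\,\dr\gamma(y)$ lies in $\DD$. Hence so does $\chi(n+\log Z_V)F$, where $\chi$ is a smooth step function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. By item (i) for $I=V$, the gradient $\nabla\log Z_V=-\langle\nabla_xV\rangle_V$ lies in $\D_V(X')$. So these functions tend to $F$ by dominated convergence.
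\end{rem}

\subsection{Example: toy interacting scalar field}\label{ss:toy}
Let $X''=\RR$, $X'=0$, $E=0$, and let $S(y)$ be a real polynomial of degree $2n\geq4$ bounded below. Its potential is admissible by Lemma \ref{lem:poly}. The differential is $Q(\eta u)=(\dd_yS-\dd_y)u$. Since $e^S\notin\D_V$, the homotopy is unique:
\[
K_\ii O=\eta\,e^{S(y)}\int_y^\infty e^{-S(z)}\big(O(z)-P_*O\big)\,\dr z.
\]
This is the Euclidean form of the integral formula in \cite[Section 5.1]{CM}. On polynomials, in contrast, $\dd_yS-\dd_y$ raises the degree by $2n-1$, so its cokernel has dimension $2n-1>1$.

\subsection{Example: a gauge with Gribov copies}
Let $\F'=0$ and $X''=\RR$. Let $E''$ have even coordinates $b,c^+$ and odd coordinates $b^+,c$, the latter two being the coordinates on $\ell$. For a real polynomial $f$ of odd degree at least $3$, set
\[
S=\tfrac12\big(b+f(y)\big)^2+c\,\big(\eta-f'(y)\,b^+\big).
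\]
The gauge symmetry $\dd_y-f'(y)\dd_b$ is divergence-free and preserves the first term, so the QME holds. The potential $\frac12(f^2-y^2)$ is admissible, and
\[
Z=\pm(2\pi)^{-1/2}\int f'e^{-f^2/2}\,\dr y=\pm1.
\]
Thus Theorem \ref{thm:main} applies. For $f=y^3-3y$, the gauge slice $b=0$ meets some orbits three times. For $f=y^3$, the quadratic part of $S$ vanishes on $\LL$, so there is no Feynman expansion in this gauge.

\section{Topological quantum mechanics at finite coupling}\label{sec:TQM}

\begin{thm}\label{thm:TQM}
Let $S$ be an action with admissible potential. Assume that $\ell=0$ and that the body of $I$ is real. Set $G=e^{-U}\kk\,e^U$ and $H=[Q,G]$.
\begin{enumerate}[(i)]
\item The equation $\dot O=-HO$ has a unique solution for every initial value. This defines a semigroup $e^{-TH}$ of continuous operators on $\Fun(\F)$.
\item The expressions $i^\tau=\lim_{T\to\infty}e^{-TH}\pi^*$ and $K^\tau=\int_0^\infty e^{-TH}G\,\dr T$ converge, $(i^\tau,P_*,K^\tau)$ is a continuous SDR, and $\lim_{T\to\infty}e^{-TH}=i^\tau P_*$.
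\item If $U=0$, then $P_*O=\lim_{T\to\infty}(e^{-TH}O)|_{\eta=0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $\eta$ weight $3$, and give $\xi$ and the coordinates on $E=E'$ weight $1$. Each weight space consists of finitely many factors of \eqref{Fun}. The body of $J$ is zero, so $e^{\pm J}-1$ has positive weight. Therefore
\[
e^UQe^{-U}=e^J(\delta''_W+\delta'_W-\Delta_{E'})e^{-J}
\]
equals $\delta''_W$ plus terms that lower the weight by at most $2$. Since $\kk$ has weight $3$, we get $e^UHe^{-U}=L+L_+$, where $L_+$ is continuous and strictly raises the weight.

We can now solve $\dot O=-HO$ weight by weight, using Proposition \ref{prop:heat} and Duhamel's formula. In each weight, $e^Ue^{-TH}e^{-U}$ is a finite sum of integrals of
\[
\pm\,e^{-t_0L}L_+e^{-t_1L}\cdots L_+e^{-t_kL}\qquad\text{over}\quad t_0+\dots+t_k=T,\quad t_i\geq0.
\]
This proves (i). By uniqueness, $e^{-TH}$ commutes with $Q$ and $G$.

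The operator $G$ raises the transverse degree by one, and $Q$ lowers it by at most one. So $H$ preserves $\II$, and hence so does $L_+$. On $\II$, every factor $e^{-t_iL}$ above decays by \eqref{decay}. Thus $e^{-TH}$ decays exponentially on $\II$, in every continuous seminorm. As $G$ takes values in $\II$, the integral $K^\tau$ converges, and
\[
\Pi:=\lim_{T\to\infty}e^{-TH}=\id-[Q,K^\tau]
\]
exists. It is a projector commuting with $Q$, and it satisfies $\Pi\II=0$ and $G\Pi=\Pi G=0$. From $P_*G=0$ and \eqref{chain} we get $P_*H=0$, so $P_*\Pi=P_*$.

By $G\Pi=0$ and Lemma \ref{lem:D}(iv), we can write $(\Pi O)|_{\eta=0}=e^{-U}O'$ with $O'\in\Fun(\F')$. Applying $P_*$ gives
\[
P_*O=P_*(e^{-U})\,O'.
\]
For $U=0$ this is (iii). In general, the body of $P_*(e^{-U})$ is positive almost everywhere. So $P_*O=0$ implies $O'=0$, that is, $\Pi O\in\II$, and then $\Pi O=\Pi^2O=0$. Since $\id-\pi^*P_*$ takes values in $\ker P_*$, we conclude that $\Pi=\Pi\pi^*P_*=i^\tau P_*$.

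Finally, $P_*i^\tau=\id$ and $Qi^\tau=\Pi Q\pi^*=i^\tau Q'$. The side conditions follow from $G^2=0$, $G\Pi=0$ and $P_*G=0$.
\end{proof}

\section{\texorpdfstring{The $P(\phi)_2$ model}{The P(phi)2 model}}\label{sec:Pphi}

Let $\Sigma$ be a flat $2$-torus and $m>0$. Let $X=H^1(\Sigma,\RR^N)$, with $|h|^2=\int_\Sigma|\dr h|^2+m^2|h|^2$, so that $\gamma$ is the massive Gaussian free field. Let $P$ be a polynomial on $\RR^N$ of degree $2n$, convex at infinity.\footnote{Changing $\hbar$ amounts to replacing $P(v)$ by $\hbar^{-1}P(\sqrt\hbar\,v)$, so all $\hbar>0$ are covered. For constant $P$ the results below hold trivially, with $U=0$.}

For $j\geq1$, let $\phi_j$ be the part of $\phi$ with momenta $|q|\leq2^j$. The covariance $\Gamma_j(s-s')$ of each component of $\phi_j$ has Fourier coefficients proportional to $(|q|^2+m^2)^{-1}$ for $|q|\leq2^j$. In particular, $\sigma_j^2:=\Gamma_j(0)\leq Cj$. The Wick-ordered interaction is
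\[
V=\int_\Sigma{:}P(\phi){:}\;=\lim_{j\to\infty}V_j,\qquad V_j=\int_\Sigma P_{\sigma_j}(\phi_j(s))\,\dr s.
\]
It is a polynomial of degree $2n$ in the sense of (M4), and
\begin{equation}\label{Wick}
\|V-V_j\|_{L^2(\gamma)}\leq C2^{-j/2}.
\end{equation}
We recall the reason for this standard estimate, cf.\ \cite{Simon}. If $P$ is a monomial of degree $k$ and $i\geq j$, then $\|V_i-V_j\|_{L^2}^2$ is a constant times $\int_\Sigma(\Gamma_i^k-\Gamma_j^k)$. One has $\|\Gamma_i-\Gamma_j\|_{L^2(\Sigma)}\leq C2^{-j}$, and the $\Gamma_j$ are bounded in every $L^p(\Sigma)$, $p<\infty$, by the Hausdorff--Young inequality. H\"older's inequality gives \eqref{Wick}.

\begin{thm}\label{thm:Pphi}
The function $V$ is a potential, and there is a real $U\in\DD$ such that
\[
e^{|U|}\in\Lm(\gamma),\qquad\id+\nabla^2(V+U)\geq\tfrac12\quad\text{a.e.}
\]
In particular, $V$ is admissible for every orthogonal splitting $X=X'\oplus X''$.
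\end{thm}

That $V$ is a potential is Nelson's theorem \cite{Nelson}, \cite{Simon}; it will drop out of the construction of $U$.

\begin{proof}
\textbf{Step 1: a fixed cutoff.}
Take $\psi$ and $\Lambda$ from Lemma \ref{lem:poly}, and set
\[
\lambda_j=\Lambda(1+\sigma_j),\qquad U_j=\lambda_j^{2n}\int_\Sigma\psi\big(\phi_j(s)/\lambda_j\big)\,\dr s.
\]
Then $V_j+U_j$ is convex. Each component of $\phi_j(s)$ is a linear function on $X$ of norm $\sigma_j$. Hence
\begin{equation}\label{Uj}
|\nabla^kU_j|\leq C_k\lambda_j^{2n}(\sigma_j/\lambda_j)^k\leq C_k'j^n,\qquad k\geq0.
\end{equation}
Also $V_j\geq-Cj^n$. Indeed, $P_{\mathrm{top}}$ is positive away from the origin by Euler's identity, and $\lambda_j^{-2n}P_{\sigma_j}(\lambda_jv)$ differs from it by lower-order terms with bounded coefficients.

\textbf{Step 2: a slowly varying bound for the error.}
By \eqref{Wick},
\[
F=\big(2^{j/4}(V-V_j)\big)_{j\geq1}
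\]
is a polynomial of degree $\leq2n$ with values in the Hilbert space of square-summable sequences. For a constant $M\geq2$, to be chosen later, define the scalar polynomial
\[
\rho=M+\sum_{k=0}^{2n}|\nabla^kF|^{2k+2}.
\]
Since $\nabla^kF=0$ for $k>2n$, we have $|\nabla^kF|\leq\rho^{1/(2k+2)}$ for all $k\geq0$.

The first and second derivatives of $|\nabla^kF|^{2k+2}$ are bounded by sums of products of $2k+2$ factors $|\nabla^lF|$. In each product all $l\geq k$, and at least one $l>k$. Therefore
\begin{equation}\label{slow}
|\nabla\rho|+|\nabla^2\rho|\leq C\rho^{1-\theta},\qquad\theta=\frac1{4n+2}-\frac1{4n+4}>0.
\end{equation}
Here and in the pointwise bounds below, the constants do not depend on $M$.

\textbf{Step 3: a field-dependent cutoff.}
Let $\tau=4\log_2\rho\geq4$. Choose $\chi\geq0$ in $C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$, and set
\[
U=\sum_{j\geq1}\chi(\tau-j)\,U_j.
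\]
The $j$-th term and its derivatives vanish unless $\rho\geq2^{(j-1)/4}$. Since $\rho\in\DD$, the measure of this set decays faster than any power of $2^{-j}$. With \eqref{Uj}, this shows that the series converges in $\DD$.

At each point at most two indices $j$ satisfy $|j-\tau|<1$, and only these contribute. For them we have $j\leq C\log\rho$ and $2^{-j/4}\leq2/\rho$. Since $|F|$ and $|\nabla^2F|$ are at most $\rho^{1/2}$, these indices satisfy
\begin{equation}\label{small}
|V-V_j|\leq2\rho^{-1/2},\qquad|\nabla^2(V-V_j)|\leq2\rho^{-1/2}.
\end{equation}
It follows that $|U|\leq C(\log\rho)^n$ and $V\geq-C(\log\rho)^n$. By (M4), $\exp(\rho^\beta)$ is integrable for some $\beta>0$. Hence $e^{|U|}$ and $e^{-V}$ lie in $\Lm(\gamma)$.

By \eqref{slow}, the first and second derivatives of $\chi(\tau-j)$ are $O(\rho^{-\theta})$. Combining this with \eqref{Uj} and \eqref{small}, we get
\[
\nabla^2(V+U)=\sum_j\chi(\tau-j)\,\nabla^2(V_j+U_j)+O\big(\rho^{-1/2}+\rho^{-\theta}(\log\rho)^n\big),
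\]
where the error is measured in the Hilbert--Schmidt norm. The sum is nonnegative by Step 1. Since $\rho\geq M$, the error is at most $\frac12$ for large $M$.
\end{proof}

\begin{cor}\label{cor:Pphi}
For $S=\frac12|\phi|^2+V$ and any orthogonal splitting $X=X'\oplus X''$, the conclusions of Theorems \ref{thm:main} and \ref{thm:TQM} hold. The BV cohomology of the model, and of each of its effective theories, is spanned by the class of $1$.
\end{cor}

\begin{proof}
The QME holds because $S$ does not involve antifields, and \eqref{N} is automatic. So Theorem \ref{thm:Pphi} gives the first statement. The case $X'=0$ computes the cohomology of the full theory, and the general case transports it to the effective theories.
\end{proof}

In particular, the expectation value is the only normalized linear functional on $\D_V$ that satisfies the Schwinger--Dyson equations, i.e., vanishes on $\delta u+\langle\nabla V,u\rangle$ for all $u\in\D_V(X)$. Neither positivity nor continuity has to be assumed. Note that $\D_V$ contains all smeared Wick powers of the field and their products.

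\section{Example: failure without admissibility}\label{sec:counter}

Let $\F'=0$ and $E=0$, and denote the coordinates on $X=X''$ by $y_1,y_2,\dots$ Set
\[
V=\sum_{n\geq1}v_n(y_n),\qquad v_n(y)=n\,4^n\,v(2^{-n}y),\qquad v(s)=s^4(1-s)^2.
\]
Since $\|v_n\|_{L^2(\gamma)}=O(n4^{-n})$, this is a nonnegative polynomial of degree $6$. Thus $gV$ is a potential for every $g>0$. For large $n$, the $n$-th mode has a second well near $y_n=2^n$, behind a barrier much higher than the well itself.

\begin{thm}\label{thm:counter}
Let $S=\frac12|y|^2+gV$. For formal $g$, the map $P_*$ is a quasi-isomorphism. For every real $g>0$, there is an observable $O$, affine in $y$, with $P_*O=0$ and with nonzero class in BV cohomology.
\end{thm}

\begin{proof}
The formal case is covered by Remark \ref{rem:formal}. Let $g>0$, and let $\langle-\rangle=P_*$ be the normalized expectation. The $y_n$ are independent, with Gaussian laws reweighted by $e^{-gv_n}$. The normalizing factors tend to $1$, so the means $\langle y_n\rangle$ are bounded. The observable
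\[
O=\sum_{n\geq1}2^{-n}\big(y_n-\langle y_n\rangle\big)
\]
lies in $\DD$, is $Q$-closed, and has $\langle O\rangle=0$.

Suppose that $O$ is exact. Then $O=\delta''_{gV}u$ for some $u\in\D_{gV}(X\otimes\CC)$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{test}
|\langle Of\rangle|\leq C\langle|\nabla f|^2\rangle^{1/2}\qquad\text{for all }f\in\DD.
\end{equation}
Take $f_n=\chi(2^{-n}y_n)$, where $\chi$ is smooth and nondecreasing, equals $0$ on $(-\infty,\frac13]$, and equals $1$ on $[\frac23,\infty)$. With $b=\min_{[1/3,2/3]}v>0$, we have
\[
\langle|\nabla f_n|^2\rangle\leq Ce^{-gbn4^n}.
\]

On the other hand, independence gives $\langle Of_n\rangle=2^{-n}\langle(y_n-\langle y_n\rangle)f_n\rangle$. For large $n$, we have $y_n-\langle y_n\rangle\geq1$ on the support of $f_n$. On the interval $[2^n-1,2^n]$ we have $f_n=1$ and $v_n\leq n$. Therefore
\[
\langle Of_n\rangle\geq(2\pi)^{-1/2}\,2^{-n}e^{-gn-4^n/2}.
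\]
This contradicts \eqref{test} as $n\to\infty$.
\end{proof}

Every finite truncation of this potential is admissible, by Lemma \ref{lem:poly}. So the quasi-isomorphism does not pass to the limit of infinitely many modes for free, even when the cutoff potentials converge in $\DD$ and are uniformly bounded below.

\end{document}
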